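\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Reparametrization invariance and one Ward identity:
the full content of permutation symmetry for Parisi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permutation symmetry of the replicas is known to make the free energy of
Parisi matrices reparametrization invariant, and to impose Ward identities
on it. We prove the converse. A sequence of $R$-step polynomials, of bounded
degree in the overlaps, comes from a permutation invariant free energy
{\em if and only if} it is reparametrization invariant and obeys the lowest
Ward identity. The second condition does not follow from the first. The
theorem is exact at finite $R$, for any replica number $n$ and any number $m$
of order parameter matrices. The admissible functions are Wilson lines,
series-parallel graphs generate all of them, and for zero diagonal exactly
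$m(m+1)^{k-1}$ of them are independent in degree $k$. For $n\ne1$, a free
energy of degree $k$ is fixed on all Parisi matrices by its
$\lfloor k/2\rfloor$-step form, and fewer steps do not suffice. For every $s$
we find a non-negative invariant, of the least possible degree $2s+2$, which
vanishes precisely when replica symmetry is broken in at most $s$ steps.
\end{abstract}

\section{Introduction}

In an ordinary Landau theory, one knows exactly which free energies a
symmetry allows. For an isotropic magnet they are the functions of the
squared magnetization, and every consequence of the symmetry can be read off
from this description. The situation is less clear in replica theory. The
invariants of the permutation group are labelled by graphs, whose number
grows faster than exponentially with the degree. In the glassy phase they are
evaluated on Parisi's hierarchical matrices \cite{Pa,MPV}, with $R$ steps of
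replica symmetry breaking (RSB), and continued to non-integer block sizes.
The result is called the longitudinal free energy.

Two general properties of this function are known. De Dominicis, Temesv\'ari
and Kondor derived Ward identities for it from permutations whose effect
becomes small when $R\to\infty$ \cite{DTK}. The same authors then showed that
permutation symmetry implies reparametrization invariance in the double limit
$R\to\infty$, $n\to0$, with corrections of order $1/R$ \cite{TKD}. From the
second variation they recovered the lowest Ward identity, and with it the
Goldstone modes. These ideas have since been applied to neural networks
\cite{Gy} and, very recently, to short range vector spin glasses \cite{VKL}.
The relation of Parisi's scheme to time reparametrizations is discussed in
Ref.~\cite{Ku}. For the Sherrington-Kirkpatrick (SK) model, the free energy
is rigorously known to be a continuous functional of the order parameter
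function alone \cite{Gu}, and its continuum limit has been written as an
ordered exponential \cite{Ja}.

All these results give {\em necessary} conditions. To our knowledge, it has
not been decided whether permutation symmetry imposes anything further on the
longitudinal free energy, that is, which functions of the Parisi parameters
actually occur. We answer this question for polynomial free energies, and
hence to every order of a Landau expansion.

In Sec.~\ref{wilson} we write any invariant as a Wilson line, exactly at
finite $R$ and for any $n$. The invariance of Ref.~\cite{TKD} is an immediate
consequence. Our main result is in Sec.~\ref{converse}: reparametrization
invariance and the lowest Ward identity are together {\em sufficient}. We
also count the independent longitudinal free energies there. In
Sec.~\ref{steps} we determine how many RSB steps are needed to fix a free
energy of given degree, and construct invariants which detect the number of
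steps. The combinatorial part of the proof is given in the Appendix.

Several tools are borrowed from combinatorics. For a single matrix, the
coefficients of our Wilson line turn out to be Derksen's
$\cal G$-invariant of the graph \cite{De}. (That sufficiently symmetric
matrices see only the matroid of a graph is known, see Ref.~\cite{GRV}.) The
Appendix follows the route of Derksen and Fink, who found a basis of nested
matroids \cite{DF}, and of Ferroni and Schr\"oter, who decomposed these into
series-parallel pieces \cite{FS}, see also Ref.~\cite{CR}. For $m=1$ the
spanning statement proved there follows from their work; for $m>1$ we match
their basis with the quadratic relations of Eq.~\ref{flat}. Polynomials which
depend only on the shape of a staircase were classified, in the context of
Young diagrams, in Ref.~\cite{AFNT}. The counterpart of the question of
Sec.~\ref{steps} for iterated integrals of polygons is studied in
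Ref.~\cite{LP}.

\section{Permutation symmetry and Wilson lines}
\label{wilson}

We take $m$ real symmetric $n\times n$ matrices $q^i_{\alpha\beta}$,
$i=1,\ldots,m$, as the order parameter, and call $i$ the colour. The case of
Ref.~\cite{TKD} is $m=1$. Larger $m$ covers several species, conjugate
fields, or the sites of a finite lattice. The diagonal elements are kept as
variables, and may be set to zero at the end.

Let $G$ be a finite graph with coloured edges, loops and multiple edges being
allowed. Put a replica index on each vertex and define
\begin{equation}\label{tG}
t_G=\sum_{\{\alpha_v\}}\ \prod_{e=(uv)}q^{i(e)}_{\alpha_u\alpha_v}\quad.
\end{equation}
Averaging a monomial over the permutations gives such a sum restricted to
distinct indices, and the restriction can be removed by inclusion and
exclusion. Every invariant polynomial is therefore of the form
$F=\sum_G g_G\,t_G$. By a {\em free energy} we mean a finite sum of this
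kind. The couplings may depend on $n$, provided they are finite at the value
of $n$ considered.

Parisi matrices are built from nested blocks of sizes
$p_0=n,p_1,\ldots,p_R$, $p_{R+1}=1$, common to all colours. We write
$\alpha\cap\beta=r$ if the last level at which $\alpha$ and $\beta$ share a
block is $r$, and then $q^i_{\alpha\beta}=q^i_r$. Thus each $q_r$ is a vector
with $m$ components, and $q_{R+1}$ is the diagonal. In terms of the
increments $\Delta_r=q_r-q_{r-1}$, with $q_{-1}=0$,
\begin{equation}\label{Pi}
q^i_{\alpha\beta}=\sum_{r=0}^{R+1}\Delta^i_r\;
{\bf 1}[\alpha\cap\beta\ge r]\quad.
\end{equation}
We shall see that $t_G/n$ is a polynomial in $n$ and the block sizes, which
defines its continuation to real values. From now on $n$ is a fixed real
number, $n=0$ included. The value of $F/n$ on $R$-step matrices is denoted by
$\Phi_R$, and the sequence $\Phi=(\Phi_0,\Phi_1,\ldots)$ is the {\em
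longitudinal free energy}.

To evaluate $t_G$, introduce non-commuting letters $A_i,B_i$ and the formal
series
\begin{equation}\label{U}
U=e^{L_{R+1}}e^{L_R}\cdots e^{L_0}\ ,\qquad
L_r=\sum_i\Delta_r^i\,D_i(p_r)\ ,\qquad D_i(p)=A_i+pB_i\ .
\end{equation}
A word $w$ of length $k$ is specified by its colours $i_j$ and by
$\epsilon_j=0$ or $1$, according to whether its $j$th letter is an $A$ or a
$B$. Its coefficient in $U$ is
\begin{equation}\label{Uw}
U_w=\sum_{r_1\ge\cdots\ge r_k}\frac{1}{\prod_r k_r!}\,
\prod_{j=1}^k p_{r_j}^{\epsilon_j}\,\Delta^{i_j}_{r_j}\quad,
\end{equation}
where $k_r$ is the number of $r_j$ equal to $r$. A {\em form} $c$ is a linear
function on the span of the words which vanishes on all sufficiently long
ones. We call $c(U)=\sum_w c(w)U_w$ a Wilson line.

Every ordering of the edges of $G$ spells a word. An edge of colour $i$ gives
$A_i$ if its endpoints coincide or are already connected by earlier edges,
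and $B_i$ otherwise. Let $c_G(w)$ be the number of orderings which spell $w$,
and $\kappa$ the number of connected components of $G$. Then, on Parisi
matrices,
\begin{equation}\label{main1}
t_G=n^{\kappa}\,c_G(U)\quad.
\end{equation}

To prove this, insert Eq.~\ref{Pi} into Eq.~\ref{tG}. Each edge $e=(uv)$
receives a level $r(e)$, a factor $\Delta^{i(e)}_{r(e)}$ and the constraint
$\alpha_u\cap\alpha_v\ge r(e)$. Order the edges by decreasing level, which
can be done in $\prod_r k_r!$ ways. The endpoints of an $A$-edge are joined
by a path of earlier $B$-edges, whose levels are at least as high, so its
constraint is redundant. The $B$-edges form a spanning forest. In each tree
there are $n$ choices for the index of a root, and $p_{r(e)}$ choices for
each further vertex, reached through the edge $e$. The number of admissible
indices is thus $n^\kappa\prod_j p_{r_j}^{\epsilon_j}$. Summing over levels
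and orderings, and comparing with Eq.~\ref{Uw}, we get Eq.~\ref{main1}.

We call a form {\em flat} if, for all words $u,v$, all colours and all $p$,
\begin{equation}\label{flat}
c\big(u\,[D_i(p),D_j(p)]\,v\big)=0\quad.
\end{equation}
For $m=1$ this is no restriction. For $m=2$ the vanishing of the commutator
is the Lax form of the self-dual Yang-Mills equations \cite{Wa}, with the
block size as spectral parameter. Every $c_G$ is flat. Indeed,
$c_G(uD_i(p)D_j(p)v)$ counts orderings with the weight $p^l$, where $l$ is
the drop in the number of components caused by the two marked edges.
Interchanging these edges changes neither $l$ nor the other letters. Hence
every longitudinal free energy is the Wilson line of a flat form.

Such a Wilson line has three simple properties. The first two are evident
from Eq.~\ref{U}. For all $R\ge1$:
\begin{itemize}
\item[(R1)] If $q_r=q_{r-1}$, $1\le r\le R$, then $\Phi_R$ equals
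$\Phi_{R-1}$, with $p_r$ and $q_r$ omitted.
\item[(R2)] If $p_r=p_{r+1}$, $0\le r\le R$, then $\Phi_R$ equals
$\Phi_{R-1}$, with $q_r$ and one of the two equal block sizes omitted.
\end{itemize}
In other words, a level with zero increment may be dropped, and neighbouring
levels of equal size may be merged by adding their increments. So $\Phi$
depends on the step function $Q(p)$, equal to $q_r$ between $p_r$ and
$p_{r+1}$, and not on the way its steps are labelled. This is what we mean by
reparametrization invariance at finite $R$.

By (R2), the derivative of $\Phi_R$ with respect to $q_r$ is divisible by
$p_r-p_{r+1}$, so that
\begin{equation}\label{f}
\frac{\partial\Phi_R}{\partial q^i_r}=\frac12\,(p_r-p_{r+1})\,f^i_r\quad,
\qquad r=0,\ldots,R\quad,
\end{equation}
defines polynomials $f_r$. They are the components of the gradient of $F$,
normalized as in Ref.~\cite{TKD}. The third property is:
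\begin{itemize}
\item[(W)] If $q_r=q_{r-1}$, $1\le r\le R$, then $f_r=f_{r-1}$.
\end{itemize}
To see this, note that inside a flat form the derivative of $e^{L_r}$ with
respect to $\Delta_r^i$ amounts to inserting $D_i(p_r)$ on either side of the
exponential. Since $\partial/\partial q_r=\partial/\partial\Delta_r-
\partial/\partial\Delta_{r+1}$, we have
\begin{equation}
f_r^i=2\,c\big(e^{L_{R+1}}\cdots e^{L_{r+1}}\,B_i\,e^{L_r}\cdots
e^{L_0}\big)\quad,
\end{equation}
and (W) follows on putting $L_r=0$. For $m=1$, (W) says that $f_r-f_{r-1}$ is
proportional to $q_r-q_{r-1}$. This is the lowest Ward identity of
Refs.~\cite{DTK,TKD}, where the factor is identified, for $R\to\infty$, with
the replicon eigenvalue.

Finally, let $p(x)$ and $q(x)$ be continuously differentiable on $[0,1]$. Put
$q_r=q(r/R)$ for $0\le r\le R$, and $p_r=p(r/R)$ for $1\le r\le R$. The
coefficient of $w$ in $e^{L_R}\cdots e^{L_1}$ is a Riemann sum, in which the
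terms with coinciding levels contribute $O(1/R)$. It converges to the
iterated integral \cite{Ch}
\begin{equation}\label{chen}
\int_{1>x_1>\cdots>x_k>0}\ \prod_{j=1}^k p(x_j)^{\epsilon_j}\,
dq^{i_j}(x_j)\quad,
\end{equation}
which is unchanged by any increasing change of the variable $x$ with fixed
endpoints. This proves the invariance of Ref.~\cite{TKD}, for all $n$ and
$m$.

\section{The converse -- from reparametrization invariance back to
permutation symmetry}
\label{converse}

We need a name for a special class of graphs. Start from a single edge
between two terminals. Add edges one at a time, each in series or in parallel
with the network built so far, the last one in parallel. Such a graph, or a
single edge or loop, is called a {\em snake}. Its sum $t_G$ is computed by
matrix products and element by element products only. A {\em chain} is a
connected graph made by attaching snakes to each other at single vertices.

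Our main result is the following theorem.
\begin{quote}\em
Fix $n$, $m$ and $k$. For each $R\ge0$ let $\Phi_R$ be a polynomial in
$p_1,\ldots,p_R$ and $q_0,\ldots,q_{R+1}$, of degree at most $k$ in the
$q$'s. The following statements are equivalent:
\begin{itemize}
\item[\rm(a)] $\Phi$ is the longitudinal free energy of a permutation
invariant $F$;
\item[\rm(b)] $\Phi$ satisfies {\rm(R1)}, {\rm(R2)} and {\rm(W)};
\item[\rm(c)] $\Phi_R=c(U)$ for all $R$, with a flat form $c$;
\item[\rm(d)] $\Phi$ is the longitudinal free energy of a linear combination
of chains with at most $k$ edges.
\end{itemize}
The form $c$ is unique.
\end{quote}
Since the conditions are polynomial identities, for $n<1$ it is enough to
check them in the usual domain $n\le p_1\le\cdots\le p_R\le1$. A theory with
zero diagonal is included by taking $\Phi_R$ independent of $q_{R+1}$.

Clearly (d) implies (a), and we have seen that (a) implies (c) and (c)
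implies (b). In the Appendix we show that the $c_G$ of chains span all flat
forms. By Eq.~\ref{main1}, this takes us from (c) to (d). It remains to
derive (c) from (b). The conditions in (b) hold separately in each degree, so
we may assume that $\Phi$ is homogeneous of degree $k$. For $k=0$, (R1) makes
it a constant. Let $k\ge1$.

We first draw a consequence from (W). On the subspace $q_r=q_{r-1}$, the
function $\Phi_R$ does not depend on $p_r$, by (R1). The same is then true of
its derivatives along this subspace. These include
$\partial\Phi_R/\partial q_s$ for $s>r$, and
\[
\frac{\partial\Phi_R}{\partial q_{r-1}}+\frac{\partial\Phi_R}{\partial q_r}
=\frac12\,(p_{r-1}-p_{r+1})\,f_r\quad,
\]
where (W) has been used. Hence $f_r$ does not depend on $p_r$ there. As
$\partial/\partial\Delta_r=\sum_{s\ge r}\partial/\partial q_s$, Eq.~\ref{f}
shows that
\begin{equation}\label{affine}
\frac{\partial\Phi_R}{\partial\Delta_r}\bigg|_{\Delta_r=0}
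\quad\mbox{has degree at most one in }p_r\ ,\qquad 1\le r\le R\quad.
\end{equation}
(If $R=n=1$, the factor $p_{r-1}-p_{r+1}$ vanishes. This case follows from
$R=2$ by (R1).)

Next we free the two extreme block sizes. Let
$\Psi_S(p_1,\ldots,p_S;\Delta_1,\ldots,\Delta_S)$ be $\Phi_S$ at
$\Delta_0=\Delta_{S+1}=0$. Levels can be dropped and merged in $\Psi$ just as
in $\Phi$, and (R2), applied at both ends, gives
\begin{equation}\label{ends}
\Phi_R=\Psi_{R+2}(n,p_1,\ldots,p_R,1;\Delta_0,\ldots,\Delta_{R+1})\quad.
\end{equation}
Consider the part of $\Psi_k$ which is linear in each of
$\Delta_1,\ldots,\Delta_k$. By Eq.~\ref{affine} it has degree at most one in
each $p_r$. It can therefore be written as
\begin{equation}\label{defc}
c(L_kL_{k-1}\cdots L_1)
\end{equation}
with exactly one form $c$ on the words of length $k$. This defines $c$, and
also proves the uniqueness claimed in the theorem.

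Now take any $S$ and any $k_1+\cdots+k_S=k$. Let $\Psi_S^{k_1\ldots k_S}$ be
the part of $\Psi_S$ of degree $k_r$ in $\Delta_r$, for every $r$. Substitute
in $\Psi_S$
\[
\Delta_r=\delta_{r,1}+\cdots+\delta_{r,k_r}\quad,
\]
an empty sum being zero. By the rules for dropping and merging, the result is
$\Psi_k$, with the increments $\delta_{r,j}$ and with each $p_r$ repeated
$k_r$ times. Its part linear in every $\delta_{r,j}$ is thus given by
Eq.~\ref{defc}. On the other hand, this part comes from
$\Psi_S^{k_1\ldots k_S}$ alone. It is symmetric in the $\delta_{r,j}$ with a
common $r$, and becomes $\Psi_S^{k_1\ldots k_S}\prod_r k_r!$ when each
$\delta_{r,j}$ is replaced by $\Delta_r$. Consequently
\begin{equation}
\Psi_S^{k_1\ldots k_S}=
c\left(\frac{L_S^{k_S}}{k_S!}\cdots\frac{L_1^{k_1}}{k_1!}\right)\quad.
\end{equation}
Summing over the $k_r$ and using Eq.~\ref{ends}, we obtain $\Phi_R=c(U)$. If
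one $k_r$ is $2$ and the others are $1$, the symmetry just noted is
Eq.~\ref{flat}, with $u$ and $v$ replaced by products of $D$'s at arbitrary
block sizes. Such products span all words, so $c$ is flat. This completes the
proof.

Condition (W) cannot be omitted. Take $m=1$, $n=0$ and
\begin{equation}
\Phi_R=\int_0^1\Big[\,pQ(p)-\frac12Q(p)^2\Big]dp
=\frac12\sum_{r=0}^R(p_r-p_{r+1})\big[q_r^2-(p_r+p_{r+1})q_r\big]\quad.
\end{equation}
This satisfies (R1) and (R2), but $f_r=2q_r-p_r-p_{r+1}$ violates (W). The
functional is stationary at the continuous solution $Q(p)=p$, and its second
variation $-\int\delta Q^2dp$ has no soft direction. Reparametrization
invariance by itself does not, therefore, produce Goldstone modes. The
derivation in Ref.~\cite{TKD} also uses the ultrametric mass operator of the
full $F$, and (W) is precisely the extra information supplied in this way.
Once (W) is imposed, higher Ward identities put no further condition on
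$\Phi$.

We can now count the longitudinal free energies. By the theorem, the number
$N_k$ of independent homogeneous ones of degree $k$ is the dimension of the
space of flat forms on words of length $k$. The Appendix gives
\begin{equation}\label{hilbert}
\sum_{k\ge0}N_k\,z^k=\frac{1}{(1-z)^{m-1}\,\big(1-(m+1)z\big)}\quad.
\end{equation}
For $m=2$ this agrees with the known series of the self-duality algebra
\cite{CD}.

To treat the zero diagonal, observe that the space of longitudinal free
energies contains the $q^i_{R+1}$, which come from single loops. It is closed
under products, since joining two connected graphs at a vertex multiplies
their values of $t_G/n$ on Parisi matrices. It is also closed under
$\partial/\partial q^i_{R+1}$, which replaces $c(w)$ by $c(D_i(1)w)$. By
Taylor's formula, it is then closed under putting $q_{R+1}=0$. Each of its
elements is thus, in a unique way, a polynomial in $q_{R+1}$ whose
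coefficients are longitudinal free energies taken at zero diagonal. The
series for the latter is Eq.~\ref{hilbert} multiplied by $(1-z)^m$, so their
number is
\begin{equation}\label{count}
N_k^{(0)}=m\,(m+1)^{k-1}\quad,\qquad k\ge1\quad.
\end{equation}

Statement (d) means that no graph, however complicated, brings anything new
on Parisi matrices. As an illustration, let $m=1$ and denote $t_G/n$ by the
list of the edges, with multiplicities as exponents. The tetrahedron reduces
as follows:
\begin{eqnarray}
[12,13,14,23,24,34]&=&3\,[12^2,23,13,34,14]-[12^3,23,34,41]+[12^2]^3
\nonumber\\
&&{}-3\,[12^2]\,[12^2,23,31]+[12^3]\,[12,23,31]\quad.\label{K4}
\end{eqnarray}
This holds for all $R$ and $n$. It follows from Eq.~\ref{main1} and the table
in the Appendix.

\section{Detecting the number of steps}
\label{steps}

The theorem shows that the $\Phi_R$ with different $R$ are strongly tied to
each other. The precise statement is the following.
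\begin{quote}\em
Let $n\ne1$. If two free energies of degree at most $k$ agree on Parisi
matrices with $\lfloor k/2\rfloor$ steps, they agree on all Parisi matrices.
For $k\ge2$, this is false with any smaller number of steps.
\end{quote}
For instance, the full RSB functional of a cubic theory is fixed by its
one-step form, and that of a quartic or quintic theory by its two-step form.

To prove the first part, let $c$ be a flat form on words of length $k$, with
$c(U)\equiv0$ for some $R\ge\lfloor k/2\rfloor$. Fix the colours
$i_1,\ldots,i_k$ and put
\[
\phi(z_1,\ldots,z_k)=c\big(D_{i_1}(y_1)\cdots D_{i_k}(y_k)\big)\quad,
\qquad y_j=n+(1-n)z_j\quad.
\]
Because of flatness, the order of the colours within one level is immaterial.
Extracting monomials in the $\Delta$'s from $c(U)$, we therefore see that
$\phi$ vanishes whenever its arguments consist of a run of $1$'s, then $R$
runs of equal values, then a run of $0$'s. Any of the runs may be empty. As
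$\phi$ has degree at most one in each variable,
\begin{equation}\label{cube}
\phi(z)=\sum_{\sigma\in\{0,1\}^k}\phi(\sigma)\,
\prod_j z_j^{\sigma_j}(1-z_j)^{1-\sigma_j}\quad.
\end{equation}
Suppose that $\phi\ne0$, and let $\sigma$ be the lexicographically largest
sequence with $\phi(\sigma)\ne0$. It contains the pair $01$ at most
$\lfloor k/2\rfloor$ times. So it consists of a run of $1$'s, at most $R$
groups of the type $0\ldots01\ldots1$, and a run of $0$'s. In Eq.~\ref{cube},
put $z=1$ on the first run, $z=0$ on the last, and one common variable on
each group. For fixed $l$ the polynomials $z^j(1-z)^{l-j}$ are linearly
independent. Hence the sum of $\phi$ over the rearrangements of $\sigma$
within the groups is zero. But every rearrangement other than $\sigma$ is
lexicographically larger, and contributes nothing. Thus $\phi(\sigma)=0$, a
contradiction, and we conclude that $c=0$.

For the second part one colour is enough. For $s\ge0$ define a form on the
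words of length $2s+2$ by
\begin{equation}\label{cs}
c_s\big(D(y_1)\cdots D(y_{2s+2})\big)=
(1-y_1)\,(y_{2s+2}-n)\prod_{j=1}^{s}(y_{2j}-y_{2j+1})\quad.
\end{equation}
By the theorem of Sec.~\ref{converse}, $W_s=c_s(U)$ is the longitudinal free
energy of an invariant of degree $2s+2$, and it is not zero. The first two
factors in Eq.~\ref{cs} remove the levels $R+1$ and $0$, so $W_s$ does not
depend on $\Delta_{R+1}$ or $\Delta_0$. The product vanishes unless at least
$s+1$ of the remaining levels are used. Hence $W_s$ vanishes for $R\le s$,
and the choice $s=\lfloor k/2\rfloor-1$ finishes the proof.

These invariants have a definite sign in the physical case. Let $n=0$, let
$Q(p)$ be non-decreasing, and let $p(t)$ be its inverse, which is the
cumulative distribution of the overlap. Eqs.~\ref{Uw} and \ref{cs} give
\begin{equation}\label{Ws}
W_s=\int_{t_1>\cdots>t_{2s+2}}\big[1-p(t_1)\big]\,p(t_{2s+2})
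\prod_{j=1}^{s}\big[p(t_{2j})-p(t_{2j+1})\big]\;dt_1\cdots dt_{2s+2}\quad.
\end{equation}
By dominated convergence, this extends from step functions to any bounded
non-decreasing $Q$. The integrand is non-negative. If $p(t)$ takes $s+1$
different values in $(0,1)$ at points of continuity, we make it positive by
placing one pair $(t_{2j-1},t_{2j})$ near each of these points. Otherwise it
vanishes almost everywhere. We have found that
\begin{quote}\em
$W_s\ge0$, with equality if and only if the overlap takes at most $s+1$
values, i.e.\ replica symmetry is broken in at most $s$ steps.
\end{quote}
No invariant of lower degree can serve this purpose. If it has degree at most
$2s+1$ and vanishes on all $s$-step matrices, it vanishes on every Parisi
matrix. For comparison, the classical test by the Hankel determinant of the
moments has degree $(s+1)(s+2)$.

The lowest member, $W_0$, is half the variance of the overlap. For the next
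one, let $u_{\alpha\beta}=q_{\alpha\beta}-\int_0^1Q\,dp$ for $\alpha\ne\beta$,
and $u_{\alpha\alpha}=0$. It is shown in the Appendix that
\begin{equation}\label{W1}
4W_1=\lim_{n\to0}\frac1n\Big({\rm Tr}\,u^4+
\sum_{\alpha\beta\gamma}u_{\alpha\beta}^2u_{\beta\gamma}u_{\gamma\alpha}
\Big)\quad.
\end{equation}
In Parisi's theory, a sum over $v$ distinct indices divided by
$n(n-1)\cdots(n-v+1)$ represents the thermal and disorder average
$\langle\cdots\rangle$ over $v$ real replicas \cite{MPV}. Separating the
coinciding indices in the trace, we arrive at the inequality
\begin{equation}\label{ineq}
4W_1=\langle u_{12}^4\rangle+2\langle u_{12}^2\rangle^2
+2\langle u_{12}^2u_{23}u_{31}\rangle
-6\langle u_{12}u_{23}u_{34}u_{41}\rangle\ \ge\ 0\quad.
\end{equation}
It holds for every Parisi function, and is saturated exactly by the replica
symmetric and one-step solutions.

We close with a remark on the scope of these results. Power series are
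covered degree by degree, and nothing is claimed about their convergence.
Moreover, $\Phi$ determines the form $c$ but not $F$ itself, as Eq.~\ref{K4}
shows. The classification concerns the free energy on Parisi matrices, and
leaves free the terms which vanish on them.

\section*{Appendix}

Our main task here is to show that the $c_G$ of chains span the flat forms on
words of length $k\ge1$, and to derive Eq.~\ref{hilbert}.

We begin with an upper bound on the dimension. Expanding Eq.~\ref{flat} in
powers of $p$, we may make the following replacements inside a flat form, for
$j>i$:
\begin{equation}\label{rules}
A_jA_i\to A_iA_j\ ,\qquad B_jB_i\to B_iB_j\ ,\qquad
B_jA_i\to A_iB_j+B_iA_j-A_jB_i\ .
\end{equation}
With the alphabet ordered as $A_1<\cdots<A_m<B_1<\cdots<B_m$, each
replacement produces lexicographically smaller words, so the process ends. A
flat form is therefore determined by its values on the {\em normal} words,
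which contain none of the three left hand sides. Let us say that a word has a
{\em corner} at $s$ if its $s$th letter is an $A$ and the next one is a $B$.
A word is normal if and only if its colours decrease only at corners.

To count the normal words, note that a word of length $l$ in which {\em all}
neighbouring pairs are forbidden has strictly decreasing colours, and
consists of $B$'s followed by $A$'s. There are $(l+1)\binom ml$ of these. By
inclusion and exclusion over the positions of forbidden pairs, the generating
function of the normal words is the reciprocal of
\begin{equation}\label{recip}
\sum_{l}(l+1)\binom ml(-z)^l=\frac{d}{dz}\big[z(1-z)^m\big]
=(1-z)^{m-1}\big(1-(m+1)z\big)\quad.
\end{equation}

We shall construct one independent flat form for each normal word. For this
we use the following standard facts about matroids \cite{Ox}. The rank
$\rho(X)$ of a set $X$ is the largest size of its intersection with a base.
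Given an ordering of the elements, those which raise the rank form a base.
For any weights decreasing strictly along the ordering, this is the unique
base of largest weight, and every other base can be improved by exchanging a
single element. For a matroid $M$ with coloured elements, an ordering spells
a word, with $B$ for the elements which raise the rank and $A$ for the
others. Let $c_M(w)$ be the number of orderings which spell $w$. The argument
following Eq.~\ref{flat}, with $l$ the increase of the rank, shows that $c_M$
is flat. If the bases are the spanning trees of a connected graph $G$, then
$c_M=c_G$.

The {\em height function} of a set $I\subset\{1,\ldots,k\}$ is
$h_I(t)=|I\cap[1,t]|$, $t=0,\ldots,k$. Let $a\le b$ be two height functions
with $a(k)=b(k)$. By a theorem of Bonin, de Mier and Noy \cite{BMN}, the sets
$I$ with $a\le h_I\le b$ are the bases of a matroid, which we denote by
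$M(a,b)$.

Given a normal word $w$, let $b(t)$ be the number of $B$'s among its first
$t$ letters, and $a(t)=\max\{0,b(k)-k+t\}$. Let $M_w=M(a,b)$, the element $t$
having the colour of the $t$th letter. Its bases are all the sets of size
$b(k)$ with $h_I\le b$. Any smaller set with $h_I\le b$ can be completed to a
base by adding the largest missing elements. The rank is
\begin{equation}\label{rank}
\rho(X)=\min_{0\le t\le k}\big\{\,b(t)+|X\cap(t,k]|\,\big\}\quad.
\end{equation}
Each term is clearly an upper bound. To reach one of them, scan $X$ from left
to right, keeping an element whenever $h_I\le b$ allows it, and take for $t$
the last element refused, or $t=0$ if there is none.

Eq.~\ref{rank} implies that $\rho(X)\ge b(s)$ for every set of size $s$, with
equality for $X=[1,s]$. In particular, the natural ordering spells $w$. If
$s$ is a corner, equality holds {\em only} for $X=[1,s]$. Indeed, in that
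case $b(t)>b(s)$ for $t>s$, and $b(t)+s-t>b(s)$ for $t<s$, so that only the
term $t=s$ can equal $b(s)$.

Suppose now that some ordering of $M_w$ spells a normal word $w'$, with the
height function $b'$. We have just seen that $b'\ge b$. If $b'=b$, the two
words have the same corners, and the ordering permutes the elements only
within the stretches between corners. Both words have non-decreasing colours
on each stretch, so $w'=w$. Thus, when the normal words are listed by
increasing $\sum_t b(t)$, the matrix $c_{M_w}(w')$ is triangular, with a
positive diagonal. Together with the upper bound, this shows that the
$c_{M_w}$ are a basis of the flat forms. Eq.~\ref{hilbert} follows from
Eq.~\ref{recip}.

It remains to express the form of any $M=M(a,b)$ through chains. Assume that
$b(t)-a(t)\ge2$ for some $t$, and choose an integer $\eta$ with
$a(t)<\eta<b(t)$. Let $M_\le$, $M_\ge$ and $M_=$ consist of the bases with
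$h_I(t)\le\eta$, $h_I(t)\ge\eta$ and $h_I(t)=\eta$, respectively. All three
families contain the height function $\min\{b,\max\{a,\eta\}\}$, and are
closed under pointwise minimum and maximum. Each is therefore an $M(a',b')$,
with $a'$ and $b'$ its least and greatest members, and has a smaller value of
$\sum_t[b(t)-a(t)]$. We claim that
\begin{equation}\label{split}
c_M=c_{M_\le}+c_{M_\ge}-c_{M_=}\quad.
\end{equation}
Fix an ordering and weights as above, and suppose that the best base of $M$
lies in $M_\le$. The other case is symmetric. Then $M$ and $M_\le$ spell the
same word. Let $J$ be the best base of $M_\ge$. If $h_J(t)>\eta$, then $J$ is
not the best base of $M$, and a single exchange improves it. An exchange
changes $h_J(t)$ by at most one, so the improved base is still in $M_\ge$,
which is impossible. Hence $J$ lies in $M_=$, and $M_\ge$ and $M_=$ also
spell the same word. This proves Eq.~\ref{split}.

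By repeated use of Eq.~\ref{split}, we are left with the case $b-a\le1$. Cut
the interval at the points where $a=b$. A base is chosen independently on
each piece, just as a spanning tree of a chain is chosen independently on
each snake. A piece of length one is a loop or a single edge. On a longer
piece, $b-a=1$ at all interior points, and the state $h_I(t)-a(t)$ is $0$ or
$1$. We build a network with two terminals on the elements up to $t$, in such
a way that the partial choices of $I$ in state $1$ are its spanning trees,
and those in state $0$ are its spanning forests of two trees separating the
terminals. For the first element we take a single edge. At an interior step
there are two possibilities:
\begin{itemize}
\item Both $a$ and $b$ stay constant. Omitting the new element preserves the
state, and including it is allowed only in state $0$, leading to state $1$.
This is the rule for an edge added in parallel.
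\item Both $a$ and $b$ rise. Including the new element preserves the state,
and omitting it is allowed only in state $1$, leading to state $0$. This is
the rule for an edge added in series.
\end{itemize}
At the last step only $a$ rises, and the element must be included in state
$0$ and omitted in state $1$. We obtain the spanning trees of the network
with a final edge in parallel. So each piece is a snake, and the chains span
the flat forms, as was to be shown.

For Eq.~\ref{K4} we list the numbers $c_G(w)$, obtained by sorting the $720$
orderings of six edges. A product stands for graphs joined at a vertex.
\begin{center}\small
\begin{tabular}{l|cccccc}
&$B^3A^3$&$B^2ABA^2$&$B^2A^2BA$&$BAB^2A^2$&$(BA)^3$&$BA^2B^2A$\\ \hline
$[12,13,14,23,24,34]$&576&144&0&0&0&0\\
$[12^2,23,13,34,14]$&468&164&40&40&8&0\\
$[12^3,23,34,41]$&360&144&72&72&36&36\\
$[12^2]^3$&288&192&96&96&48&0\\
$[12^2]\,[12^2,23,31]$&360&192&72&72&24&0\\
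$[12^3]\,[12,23,31]$&324&180&72&72&36&36
\end{tabular}
\end{center}
The first row is the combination of the others with the coefficients
$3,-1,1,-3,1$.

Lastly we derive Eq.~\ref{W1}. Passing from $q$ to $u$ changes only
$\Delta_0$ and $\Delta_{R+1}$, and hence leaves $W_1$ unchanged. For the
matrix $u$ we have $U_A=U_B=0$, these being its diagonal element and its row
sum. By the shuffle rule for iterated integrals \cite{Re}, $U_AU_w$ is the sum
of the coefficients of the words obtained by inserting $A$ into $w$ in all
positions, and similarly for $B$. All such sums vanish. Let us write a word
for its coefficient, and put $X=BBAA$, $Y=BABA$, $Z=BBBA$. Inserting $A$ into
$BBA$, $B$ into $ABA$, and $A$ into $ABB$, we find in turn
\[
ABBA=-2X-Y\ ,\qquad ABAB=4X+Y\ ,\qquad AABB=-X\quad.
\]
Inserting $B$ into $BBA$ and $BAB$ gives $BBAB=-3Z$ and $BABB=3Z$. From
Eq.~\ref{cs} at $n=0$,
\[
W_1=ABAB-AABB-BBAB+BABB=5X+Y+6Z\quad.
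\]
On the other hand, all $24$ orderings of a square spell $BBBA$. For a
triangle with a double edge, the $4$ orderings which begin with the two
parallel edges spell $BABA$, and the other $20$ spell $BBAA$. By
Eq.~\ref{main1}, the right hand side of Eq.~\ref{W1} equals
$24Z+20X+4Y=4W_1$.

\end{document}
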